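\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\widetilde T_{d+1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{theoremx}{Theorem}
\newtheorem*{theoremmain}{Theorem~\ref{thmx:main}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\title{A short proof of the embedding theorem\\ for liftable self-similar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Grigorchuk and Savchuk embedded the ascending HNN extension of a liftable self-similar group into the group of automorphisms of a regular tree that fix an end. They obtained scale groups as closures of the images and described the vertex stabilizers. We give a short self-contained proof of their theorem, based on one formula for the action of an arbitrary element of the extension. The last assertion of the theorem, a splitting of the vertex stabilizer in the closure, presupposes that the lifting extends to the closure of the self-similar group. We prove the assertion whenever this is so, and show by an example that in general the stabilizer need not split at all. The same example gives a self-replicating group that is not liftable.
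\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this note is to simplify the passage from self-similar groups acting on the rooted $d$-ary tree $T_d$, $d\geq2$, to groups acting on the $(d+1)$-regular tree $\TT$. Let $\Aut(\TT)_\omega$ be the stabilizer of an end $\omega$ of $\TT$. Its closed vertex transitive subgroups were named \emph{scale groups} by G.~Willis~\cite{Wil}. He related them both to the structure of totally disconnected locally compact groups and to closed self-replicating groups acting on $T_d$.

R.~Grigorchuk and D.~Savchuk~\cite{GS} realized many scale groups as closures of ascending HNN extensions. Their construction starts from a self-similar group $G$ with a \emph{lifting}, that is, an endomorphism $\sigma$ such that $\sigma(g)$ fixes a chosen letter and acts below it as $g$. The model case is I.~Lysionok's substitution~\cite{Lys} for the first Grigorchuk group, which was used in~\cite{Gri98} to build a finitely presented amenable group that is not elementary amenable. The Basilica group and the lamplighter group are liftable too~\cite{GS}, and further examples were found by A.~Malik and D.~Savchuk~\cite{MS}.

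The following is the main result of~\cite{GS}, Theorem~B there. (Throughout, we refer to the arXiv version of that paper.) The tree $T_d$ is identified with the subtree of $\TT$ below a vertex $\Lambda$, the homomorphism $\pi_\Lambda$ is restriction to this subtree, and $\overline G$ is the closure of $G$ in $\Aut(T_d)$.

\begin{theoremx}
\label{thmx:main}
Let $G\leq\Aut(T_d)$ be a self-similar group with a lifting $\sigma$.
\begin{itemize}
\item[(i)] The group $\widetilde G=\langle G,t\mid tgt^{-1}=\sigma(g),\ g\in G\rangle$ admits an embedding $\theta$ into $\Aut(\TT)_\omega$, where $\omega=0^{-\infty}$. Denote the closure of its image by $W$.
\item[(ii)] If $G$ is transitive on the first level of $T_d$, then $G$ is self-replicating, $\theta(\widetilde G)$ is vertex transitive, and $W$ is a scale group.
\item[(iii)] $\pi_\Lambda\bigl(\St_{\theta(\widetilde G)}(\Lambda)\bigr)=G$ and $\St_{\theta(\widetilde G)}(\Lambda)=\bigl(\ker\pi_\Lambda\cap\theta(\widetilde G)\bigr)\rtimes\theta(G)$.
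\item[(iv)] $\pi_\Lambda\bigl(\St_W(\Lambda)\bigr)=\overline G$. Moreover, $\St_W(\Lambda)=(\ker\pi_\Lambda\cap W)\rtimes\theta(\overline G)$ whenever $\theta(\overline G)$ is defined, that is, whenever $\sigma$ extends to a lifting of $\overline G$.
\end{itemize}
\end{theoremx}

The embedding $\theta$ is the one constructed in~\cite{GS}; what we simplify is the proof. The original argument labels $\TT$ by bi-infinite words, embeds $G$ into an infinite direct power, and checks the relations on portraits. It then identifies the image with an HNN extension by means of an auxiliary monomorphism, and derives~(ii) from the level transitivity of self-replicating groups. None of these steps is needed here. The tree $\TT$ is an increasing union of copies $T^{(n)}$ of $T_d$, every element of $\widetilde G$ has the form $t^{-m}gt^n$, and
\[
\theta(t^{-m}gt^n)\ \text{maps}\ T^{(m)}\ \text{onto}\ T^{(n)}\ \text{by the automorphism}\ g.
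\]
Injectivity and the descriptions of both stabilizers are read off from this statement. For transitivity it is enough to look at the neighbors of one vertex. The normal form and this use of connectedness are standard devices, and the proof quotes no result about self-similar groups or HNN extensions.

Theorem~\ref{thmx:main} differs from the original statement in one place. The condition at the end of~(iv) is absent from~\cite{GS}, where (iv) is treated by analogy with~(iii) and $\theta$ is not defined on $\overline G$. Without the condition the assertion is false. In fact, however one interprets $\theta(\overline G)$ as a group containing $\theta(G)$, for instance as $\overline{\theta(G)}$, the decomposition can hold only under this condition.

\begin{theoremx}
\label{thmx:sharp}
Keep the notation of Theorem~\ref{thmx:main}.
\begin{itemize}
\item[(i)] If $\ker\pi_\Lambda\cap W$ has a complement in $\St_W(\Lambda)$, then $\overline G$ is liftable. If the complement contains $\theta(G)$, then $\sigma$ extends to a lifting of $\overline G$.
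\item[(ii)] There is a countable liftable group $G\leq\Aut(T_{15})$, transitive on the first level, whose closure is self-replicating and not liftable. For this group $\ker\pi_\Lambda\cap W$ has no complement in $\St_W(\Lambda)$.
\end{itemize}
\end{theoremx}

Item~(ii) also answers the question, asked in~\cite[Section~4.1]{GS}, whether a self-replicating group can fail to be liftable.

Section~\ref{sec:pre} fixes the notation. In Section~\ref{sec:main} we prove Theorem~\ref{thmx:main} and compare $W$ with a group constructed by Willis. Section~\ref{sec:closures}, which is not used in that proof, discusses the condition in~(iv) and establishes Theorem~\ref{thmx:sharp}.

\section{Preliminaries}
\label{sec:pre}

As in~\cite{GS}, groups act on the right. The image of $v$ under $g$ is written $v\cdot g$, and $\St_G(v)$ is the stabilizer of $v$ in $G$. Automorphism groups of locally finite trees carry the topology of pointwise convergence on vertices, in which vertex stabilizers are compact and open.

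\subsection{The rooted tree}

Let $X=\{0,1,\ldots,d-1\}$. The vertex set of $T_d$ is the set $X^*$ of finite words over $X$. The root is the empty word $\varnothing$, and the children of $v$ are the words $vx$, $x\in X$. The \emph{section} $g|_u\in\Aut(T_d)$ of $g\in\Aut(T_d)$ at $u\in X^*$ is defined by
\[
(uv)\cdot g=(u\cdot g)(v\cdot g|_u),\qquad v\in X^*.
\]
A group $G\leq\Aut(T_d)$ is \emph{self-similar} if it contains all sections of its elements. Then $\overline G$ is self-similar too, since $g\mapsto g|_u$ is continuous. A self-similar group $G$ is \emph{self-replicating} if it is transitive on $X$ and, for every $u\in X^*$, the homomorphism $\pi_u\colon\St_G(u)\to G$, $g\mapsto g|_u$, is surjective.

\subsection{The unrooted tree}

Take a copy $T^{(n)}$ of $T_d$ for each $n\in\Z$, write its vertices as $[v,n]$, $v\in X^*$, and embed each copy into the next by setting
\begin{equation}
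\label{eqn:glue}
[v,n]=[0v,n+1].
\end{equation}
The increasing union of these trees is a tree in which every vertex has one parent and $d$ children. This is $\TT$. The roots $[\varnothing,n]$, $n\geq0$, form a ray, whose end is $\omega=0^{-\infty}$. An automorphism fixes $\omega$ exactly when it commutes with taking parents, so $\Aut(\TT)_\omega$ is closed in $\Aut(\TT)$. It contains the \emph{shift}
\[
\tau\colon[v,n]\mapsto[v,n+1].
\]

Put $\Lambda=[\varnothing,0]$. If $h\in\Aut(\TT)_\omega$ fixes $\Lambda$, then it preserves $T^{(0)}$, and we define $\pi_\Lambda(h)\in\Aut(T_d)$ by $[v,0]\cdot h=[v\cdot\pi_\Lambda(h),0]$. The map $\pi_\Lambda$ is a continuous homomorphism.

\section{The action of the HNN extension on the regular tree}
\label{sec:main}

\subsection{Liftings and the proof of the embedding theorem}

\begin{definition}[\cite{GS}]
A \emph{lifting} of a self-similar group $G$ is a homomorphism $\sigma\colon G\to\St_G(i)$, for some $i\in X$, such that $\sigma(g)|_i=g$ for all $g\in G$. A group that has a lifting is \emph{liftable}.
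\end{definition}

Given a lifting, we name the letters so that $i=0$. The definition then reads
\begin{equation}
\label{eqn:lift}
(0v)\cdot\sigma(g)=0(v\cdot g),\qquad v\in X^*,\ g\in G.
\end{equation}

\begin{theoremmain}
Let $G\leq\Aut(T_d)$ be a self-similar group with a lifting $\sigma$.
\begin{itemize}
\item[(i)] The group $\widetilde G=\langle G,t\mid tgt^{-1}=\sigma(g),\ g\in G\rangle$ admits an embedding $\theta$ into $\Aut(\TT)_\omega$, where $\omega=0^{-\infty}$. Denote the closure of its image by $W$.
\item[(ii)] If $G$ is transitive on the first level of $T_d$, then $G$ is self-replicating, $\theta(\widetilde G)$ is vertex transitive, and $W$ is a scale group.
\item[(iii)] $\pi_\Lambda\bigl(\St_{\theta(\widetilde G)}(\Lambda)\bigr)=G$ and $\St_{\theta(\widetilde G)}(\Lambda)=\bigl(\ker\pi_\Lambda\cap\theta(\widetilde G)\bigr)\rtimes\theta(G)$.
\item[(iv)] $\pi_\Lambda\bigl(\St_W(\Lambda)\bigr)=\overline G$. Moreover, $\St_W(\Lambda)=(\ker\pi_\Lambda\cap W)\rtimes\theta(\overline G)$ whenever $\theta(\overline G)$ is defined, that is, whenever $\sigma$ extends to a lifting of $\overline G$.
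\end{itemize}
\end{theoremmain}

\begin{proof}
For $n\geq0$ let $G$ act on $T^{(n)}$ through $\sigma^n$:
\begin{equation}
\label{eqn:theta}
[v,n]\cdot\theta(g)=[v\cdot\sigma^n(g),n].
\end{equation}
By~\eqref{eqn:lift}, applied to $\sigma^n(g)$, these actions agree under~\eqref{eqn:glue}. So they define an action on $\TT$ fixing $\omega$. Put $\theta(t)=\tau$. Both $\tau\theta(g)$ and $\theta(\sigma(g))\tau$ send $[v,n]$ to $[v\cdot\sigma^{n+1}(g),n+1]$, so $\theta$ extends to a homomorphism $\widetilde G\to\Aut(\TT)_\omega$.

The relations $tg=\sigma(g)t$ and $gt^{-1}=t^{-1}\sigma(g)$ bring every element of $\widetilde G$ to the form $t^{-m}gt^n$ with $g\in G$ and $m,n\geq0$. Applying the three factors in turn, we get
\begin{equation}
\label{eqn:key}
[v,m]\cdot\theta(t^{-m}gt^n)=[v\cdot g,n],\qquad v\in X^*.
\end{equation}

(i) Suppose that $\theta(t^{-m}gt^n)=1$. Taking $v=\varnothing$ in~\eqref{eqn:key} gives $m=n$, and then taking all $v$ gives $g=1$. Thus $t^{-m}gt^n=1$.

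(ii) For each $x\in X$ choose $r_x\in G$ with $0\cdot r_x=x$. The neighbors of $\Lambda=[0,1]$ are its parent $\Lambda\cdot\theta(t)$ and its children $[x,0]=\Lambda\cdot\theta(t^{-1}r_x)$. So the orbit of $\Lambda$ contains the neighbors of $\Lambda$, and therefore those of each of its points. By connectedness it contains all vertices. Hence the closed group $W$ is a scale group.

Next, let $g\in G$ and $c=r_x|_0\in G$. By~\eqref{eqn:lift} the element $r_x^{-1}\sigma(cgc^{-1})r_x$ sends $xv$ to $x(v\cdot g)$. Thus $\pi_x$ is onto for every letter $x$. Since $h|_{xu}=(h|_x)|_u$, the same follows for every word, and $G$ is self-replicating.

(iii) Suppose that $h=\theta(t^{-m}gt^n)$ fixes $\Lambda=[0^m,m]=[0^n,n]$. By~\eqref{eqn:key} we have $0^m\cdot g=0^n$, so $m=n$ and
\[
[v,0]\cdot h=[(0^nv)\cdot g,n]=[v\cdot g|_{0^n},0].
\]
Hence $\pi_\Lambda(h)=g|_{0^n}\in G$. By~\eqref{eqn:theta} with $n=0$, the homomorphism $\theta|_G$ is a right inverse of $\pi_\Lambda\colon\St_{\theta(\widetilde G)}(\Lambda)\to G$. This gives both surjectivity and the splitting.

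(iv) The group $\St_W(\Lambda)$ is open in $W$, so $\St_{\theta(\widetilde G)}(\Lambda)$ is dense in it. It is also compact, so by~(iii) its image under $\pi_\Lambda$ is $\overline G$.

Now let $\sigma$ be extended to a lifting of $\overline G$. Then~\eqref{eqn:theta} defines a homomorphism $\theta$ on $\overline G$ with $\pi_\Lambda(\theta(g))=g$, and the splitting follows as soon as $\theta(\overline G)\leq W$. Let $g\in\overline G$. Any finite set $F$ of vertices lies in some $T^{(n)}$, $n\geq0$, where $\theta(g)$ acts as $\sigma^n(g)\in\overline G$. Choose $g'\in G$ with $v\cdot g'=v\cdot\sigma^n(g)$ whenever $[v,n]\in F$. By~\eqref{eqn:key}, $\theta(t^{-n}g't^n)$ agrees with $\theta(g)$ on $F$. Hence $\theta(g)\in W$.
\end{proof}

\subsection{Comparison with the construction of Willis}

If $h\in\Aut(\TT)_\omega$ sends $[u,m]$ to $[u',n]$, its \emph{section} at $[u,m]$ is the element $g\in\Aut(T_d)$ such that $[uv,m]\cdot h=[u'(v\cdot g),n]$ for all $v\in X^*$. Willis~\cite{Wil} associates with a closed self-replicating group the scale group of all $h$ whose sections lie in it; see also~\cite[Section~4.2]{GS}. Formula~\eqref{eqn:key} shows that the two constructions lead to the same closed group.

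\begin{proposition}
The group $W$ consists of all $h\in\Aut(\TT)_\omega$ whose sections at all vertices belong to $\overline G$. In particular, it is the same for all liftings $G\to\St_G(0)$.
\end{proposition}

\begin{proof}
The sections of $\tau^{\pm1}$ and of the elements of $\theta(G)$ lie in $G$. A section of a product is a product of sections, and the section at a given vertex depends continuously on the automorphism. So all sections of elements of $W$ lie in $\overline G$.

Conversely, let $h\in\Aut(\TT)_\omega$ have all its sections in $\overline G$, and let $F$ be a finite set of vertices. For large $m$ we have $F\subset T^{(m)}$ and $[\varnothing,m]\cdot h=[\varnothing,n]$ with $n\geq0$. If $g\in G$ is close enough to the section of $h$ at $[\varnothing,m]$, then $\theta(t^{-m}gt^n)$ agrees with $h$ on $F$ by~\eqref{eqn:key}.
\end{proof}

\section{Closures of liftable groups}
\label{sec:closures}

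\subsection{Extending the lifting}

A continuous lifting $\sigma$ always satisfies the condition in Theorem~\ref{thmx:main}(iv). Indeed, it is uniformly continuous, so it extends to a continuous endomorphism of $\overline G$, and~\eqref{eqn:lift} passes to the limit. In this case $\theta$ is continuous on the compact group $\overline G$, and $\theta(\overline G)=\overline{\theta(G)}$.

For $d=2$ the preimage under $\sigma$ of the pointwise stabilizer of a level is a normal subgroup whose index is a power of $2$. So $\sigma$ is continuous if every such subgroup of $G$ contains the stabilizer of some level. This property is known for the first Grigorchuk group~\cite{Gri00} and for the Basilica group~\cite{GU}, the two principal examples of~\cite{GS}.

We now show that the condition is necessary.

\begin{proof}[Proof of Theorem~\ref{thmx:sharp}(i)]
Let $C$ be a complement. Then $\pi_\Lambda$ restricts to an isomorphism $C\to\overline G$; let $\rho$ be its inverse. Every $h\in\St_W(\Lambda)$ fixes the parent $\Lambda\cdot\tau$ of $\Lambda$, so $\tau h\tau^{-1}\in\St_W(\Lambda)$. Therefore
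\[
\bar\sigma(g)=\pi_\Lambda\bigl(\tau\rho(g)\tau^{-1}\bigr)
\]
defines an endomorphism of $\overline G$. It satisfies~\eqref{eqn:lift}, because
\[
[0v,0]\ \xrightarrow{\ \tau\ }\ [v,0]\ \xrightarrow{\ \rho(g)\ }\ [v\cdot g,0]\ \xrightarrow{\ \tau^{-1}\ }\ [0(v\cdot g),0].
\]
If $\theta(G)\leq C$, then for $g\in G$ we have $\rho(g)=\theta(g)$, and $\bar\sigma(g)=\pi_\Lambda\bigl(\theta(tgt^{-1})\bigr)=\sigma(g)$.
\end{proof}

\subsection{A liftable group with non-liftable closure}

In our example every element acts by a single permutation at each level, as in some of the examples in~\cite{Wil}. The permutations are constrained by a group shift (see~\cite{Kit} for this notion). The lifting comes from the fact that a periodic sequence has a unique periodic continuation to the left.

Let $X=\Z/15\Z$. Define homomorphisms $\chi,\psi\colon(\Z/15\Z)^\times\to\{\pm1\}$ by
\[
\chi(a)\equiv a^2\pmod5,\qquad\psi(a)\equiv a\pmod3.
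\]
The values of $(\chi,\psi)$ at $1$, $7$, $11$ are $(1,1)$, $(-1,1)$, $(1,-1)$, respectively. Call a sequence $(a_n)_{n\geq1}$ of units \emph{admissible} if $\chi(a_n)=\psi(a_{n+1})$ for all $n$. Let $K$ consist of the automorphisms
\[
x_1x_2\ldots x_k\mapsto(a_1x_1+b_1)(a_2x_2+b_2)\ldots(a_kx_k+b_k)
\]
of $T_{15}$ with $(a_n)$ admissible and $b_n\in\Z/15\Z$ arbitrary. The automorphism determines both sequences. Under composition the sequences $(a_n)$ multiply termwise, and the admissible ones form a closed group. Hence $K$ is a closed subgroup of $\Aut(T_{15})$. Taking the section at any letter deletes $a_1$ and $b_1$.

Let $G$ be the subgroup of $K$ in which $(a_n)$ is purely periodic and $b_n=0$ for all large $n$. It is countable, self-similar and transitive on $X$. Together with item~(i), the next statement proves Theorem~\ref{thmx:sharp}(ii).

\begin{proposition}
The group $G$ is liftable. Its closure is self-replicating and is not liftable.
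\end{proposition}

\begin{proof}
For $g\in G$ let $p$ be a period of $(a_n)$. The term $a_p$ does not depend on the choice of $p$, and $g\mapsto a_p$ is a homomorphism, as one sees by taking a common period. Let $\sigma(g)$ be given by the sequences $(a_p,a_1,a_2,\ldots)$ and $(0,b_1,b_2,\ldots)$. The first is a shift of $(a_n)$, so $\sigma(g)\in G$. The formula $(xv)\cdot\sigma(g)=(a_px)(v\cdot g)$ shows that $\sigma$ is a homomorphism satisfying~\eqref{eqn:lift}.

By Theorem~\ref{thmx:main}(ii) the group $G$ is self-replicating. So is $\overline G$, because $\pi_u(\St_{\overline G}(u))$ is a compact subgroup of $\overline G$ containing $G$.

The sequences obtained by repeating a block $(11,1,\ldots,1,7)$ are admissible. Letting the length of the block tend to infinity, we see that $\overline G$ contains the automorphism $s$ that multiplies the first letter by $11$ and keeps the others. Since $11^2\equiv1\pmod{15}$, we have $s^2=1$.

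A lifting of $\overline G$ at a letter $i$ would send $s$ to an element $h\in\overline G\leq K$ with $h|_i=s$ and $h^2=1$. The multipliers of $h$ then form a sequence $(a,11,1,1,\ldots)$, and admissibility gives $\chi(a)=\psi(11)=-1$. Thus $a^2\equiv-1\pmod5$, which contradicts $h^2=1$.
\end{proof}

The group $G$ is not finitely generated, and we leave the following question open.

\begin{question}
Is the closure of a finitely generated liftable group always liftable?
\end{question}

\end{document}
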